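\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title[Lipschitz threshold and temperature patches]{On the Lipschitz threshold and the temperature patches for the 2D Boussinesq system with horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Boussinesq system with horizontal viscosity and no thermal diffusion, for bounded initial vorticity and temperature. We prove that the velocity is Lipschitz if the initial temperature lies in $W^{\sigma,p}$ with $\sigma p>1$, and that this fails when $\sigma p=1$. Discontinuous temperature patches have the critical regularity. We show that the boundary of a $C^{1+s}$ patch nevertheless keeps a finite length for all time. Its H\"older regularity, however, is not controlled as it is with full viscosity: the $C^{1+s}$ norm of one periodic patch can inflate, and two overlapping smooth patches can form corners at once.
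\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq system models a fluid driven by buoyancy. In geophysical regimes the vertical viscosity is often negligible. If the temperature does not diffuse, one is led to
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tu+u\cdot\nabla u-\pa_1^2u=-\nabla\Pi+\theta e_2,\qquad x\in\R^2,\ t>0,\\
&\pa_t\theta+u\cdot\nabla\theta=0,\\
&\nabla\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0),
\end{aligned}\right.
\end{equation}
with velocity $u=(u^1,u^2)$, pressure $\Pi$ and temperature $\theta$. The vorticity $\omega\triangleq\pa_1u^2-\pa_2u^1$ obeys
\begin{equation}\label{vort}
\pa_t\omega+u\cdot\nabla\omega-\pa_1^2\omega=\pa_1\theta .
\end{equation}

With the full Laplacian in place of $\pa_1^2$, global regularity is due to Chae \cite{Chae} and to Hou and Li \cite{HL}. For \eqref{sys}, Danchin and Paicu \cite{DP} obtained global smooth solutions, and global weak solutions with $\|\omega\|_{L^q}\le C\sqrt q$ when $\theta_0$ is bounded. They proved uniqueness for $\theta_0\in H^s\cap L^\infty$, $s>\frac12$. Larios, Lunasin and Titi \cite{LLT}, working on the torus, removed the $H^s$ condition. For recent work on finite energy solutions when $\theta=0$, see \cite{DW}.

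The rough solutions of \cite{DP,LLT} are only shown to be log-Lipschitz, which is not enough to transport geometric structures. Let $\psi(t,\cdot)$ be the flow of $u$. The push-forward $X$ of a vector field $X_0$ solves
\begin{equation}\label{Xeq}
\pa_tX+u\cdot\nabla X=X\cdot\nabla u,\qquad X|_{t=0}=X_0 .
\end{equation}
Chemin \cite{Ch} used such fields to prove that vortex patches of class $C^{1+s}$ stay in that class. The \emph{temperature patch problem} is the same question for $\theta_0=\mathbf 1_{D_0}$ and $D_t\triangleq\psi(t,D_0)$. With full viscosity the answer is positive, by the work of Danchin and Zhang \cite{DZ}, Gancedo and Garc\'ia-Ju\'arez \cite{GG}, and Chae, Miao and Xue \cite{CMX}.

For \eqref{sys}, the best result we know is that of Paicu and Zhu \cite[Theorem 1.2]{PZ}. (Their other main theorem concerns a different system.) They assume
\begin{equation}\label{PZhyp}
\omega_0\in L^\infty\cap H^s,\qquad\theta_0\in H^\beta,\qquad\beta>s>\tfrac12,
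\end{equation}
and obtain $\nabla u\in L^1_{loc}(L^\infty)$ together with $H^s$ bounds for $\omega$, $\theta$ and $X$. Condition \eqref{PZhyp} excludes characteristic functions, and the patches in \cite{PZ} are mollified. Here we find the exact threshold for the Lipschitz bound in the Sobolev scale, and we treat discontinuous patches.

\begin{defin}
We write $(u_0,\theta_0)\in\Y$ if $u_0\in L^2$ is divergence free and $\omega_0,\theta_0\in L^2\cap L^\infty$. On $\T^2=(\R/2\pi\mathbb Z)^2$ we also require zero means. A \emph{solution} is a global weak solution with $\theta\in L^\infty_{loc}(L^2\cap L^\infty)$ and $u\in L^\infty_{loc}(W^{1,q})$ for all $2\le q<\infty$.
\end{defin}

Each datum in $\Y$ has exactly one solution (see Section 2). Set $\delta_hf\triangleq f(\cdot+h)-f$. For $0<\sigma<1$, a function $f\in L^p(\R^2)$ is in $B^\sigma_{p,\infty}$ if $\|\delta_hf\|_{L^p}\le C|h|^\sigma$. It is in the smaller space $W^{\sigma,p}$ if $\int\|\delta_hf\|_{L^p}^p|h|^{-2-\sigma p}dh<\infty$. Our first result needs no regularity of $\omega_0$ for the Lipschitz bound.

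\begin{theorem}\label{T1}
Let $(u_0,\theta_0)\in\Y$ and $\theta_0\in B^\sigma_{p,\infty}$, with $1<p<\infty$ and $\frac1p<\sigma<1$. Then, for every $T>0$,
\[\nabla u\in L^1([0,T];L^\infty).\]
If in addition $\omega_0,\theta_0\in H^s$ for some $s>0$, then $\omega,\theta\in L^\infty([0,T];H^s)$ and $\pa_1\omega\in L^2([0,T];H^s)$. In that case $X\in L^\infty([0,T];H^s)$ for every $X_0\in H^s$, assumed bounded if $s\le\frac12$.
\end{theorem}

\begin{remark}
Any $\theta_0\in L^2\cap C^\alpha$, $\alpha>0$, is admissible (take $p$ large). The second part removes from \cite[Theorem 1.2]{PZ} the restriction $s>\frac12$, the loss from $\beta$ to $s$, and the $\dot W^{1,p}$ assumptions made for higher regularity. Boundedness of $\theta_0$ is not listed in that theorem, but its proof starts from \cite[Theorem 4.1]{PZ}, which requires it.
\end{remark}

The condition $\sigma p>1$ cannot be relaxed, even for a smooth initial velocity.

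\begin{theorem}\label{T2}
There is $(u_0,\theta_0)\in\Y$ with $u_0\in H^k$ for all $k$, and with $\theta_0$ uniformly continuous and in $W^{1/p,p}$ for all $1<p<\infty$, such that $\int_0^T\|\omega(t)\|_{L^\infty}dt=\infty$ for every $T>0$.
\end{theorem}

\begin{cor}
Let $0<\sigma<1$ and $1<p<\infty$. All data in $\Y$ with $\theta_0\in W^{\sigma,p}$ give $\nabla u\in L^1([0,T];L^\infty)$ if and only if $\sigma p>1$. In particular $\theta_0\in H^{1/2}\cap L^\infty$ is not sufficient.
\end{cor}

We turn to patches. They belong to $BV\cap L^\infty\subset B^{1/p}_{p,\infty}$, so they just miss Theorem \ref{T1}. A modulus of continuity better than log-Lipschitz preserves the Hausdorff dimension of a curve, as Violini \cite{V} used for density patches, but it does not control the length. We obtain the following.

\begin{theorem}\label{T3}
Let $(u_0,\theta_0)\in\Y$ and $\omega_0,\theta_0\in B^{1/p}_{p,\infty}$ for some $2\le p<\infty$. Let $\gamma_0\in C^{1+s}([0,1];\R^2)$, $0<s<1$, with $\gamma_0'\neq0$ everywhere, and set $\gamma_t\triangleq\psi(t,\gamma_0)$. Then $\gamma_t$ is absolutely continuous, and for all finite $q$ and $T$,
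\[\sup_{t\le T}\int_0^1\big(|\gamma_t'|^q+|\gamma_t'|^{-q}\big)<\infty.\]
\end{theorem}

\begin{cor}
Let $u_0$ be as in Theorem \ref{T3}, and let $\theta_0=\mathbf 1_{D_0}$ with $D_0$ a bounded $C^{1+s}$ domain. Then $\theta(t)=\mathbf 1_{D_t}$, and the length of $\pa D_t$ is bounded on bounded time intervals.
\end{cor}

One would like to replace $W^{1,q}$ by $C^{1+s}$ here, as in the fully viscous case. Our last result shows that this is impossible. For $s=1$, $C^{1+s}$ means $W^{2,\infty}$.

\begin{theorem}\label{T4}
Let $u_0=0$.

{\rm(i)} Let $0<s\le1$ and $0<\ep<1$. There is an odd $h_0\in C^\infty(\T)$ with $\|h_0\|_{C^{1+s}}\le\ep$ such that the solution on $\T^2$ with $\theta_0=\mathbf 1_{\{-\pi<x_2<h_0(x_1)\}}-\frac12$ has the following property. At no time $t\in[\ep,1/\ep]$ is the image under $\psi(t,\cdot)$ of the graph of $h_0$ the graph of a function $h$ with $\|h\|_{C^{1+s}}\le1/\ep$.

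{\rm(ii)} There are bounded $C^\infty$ domains $D,D^*\subset\R^2$ such that, for $\theta_0=\mathbf 1_D-\mathbf 1_{D^*}$, the curve $\psi(t,\pa D)$ has a corner for every $t>0$.
\end{theorem}

\begin{remark}
Part (i) excludes an a priori $C^{1+s}$ estimate for a single periodic patch. Part (ii) shows that $\gamma_t$ need not be $C^1$ in Theorem \ref{T3}; the two boundaries in that example intersect. We do not decide whether the boundary of a single bounded patch in the plane can actually leave the class $C^{1+s}$.
\end{remark}

Section 2 collects the basic estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorems \ref{T3} and \ref{T4} in Section 4. The appendix contains the proofs of two lemmas from Section 2.

\section{Preparations}

Unless stated otherwise, $C$ may depend on $T$, on the exponents, and on bounds for the norms of the data. We write $\Delta_j,S_j$ for the Littlewood--Paley operators \cite{BCD}, $\mathbb P$ for the Leray projector, and $K_t$ for the one-dimensional heat kernel. We set
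\[a\triangleq\pa_1u^1=-\pa_2u^2,\qquad b\triangleq\pa_1u^2,\qquad\text{so that}\quad\pa_2u^1=b-\omega .\]
This section applies to both $\R^2$ and $\T^2$. Solutions with data in $\Y$ exist by \cite[Section 2.4]{DP} and \cite{LLT} respectively. On $\R^2$, data in $\bigcap_kH^k$ give solutions that stay in this space \cite[Section 2.3]{DP}.

Energy estimates for rough solutions are justified by mollifying in $x$. Mollification commutes with $\pa_1$, and its commutator with $u\cdot\nabla$ tends to zero by the lemma of DiPerna and Lions \cite{DL}. In particular the $L^q$ norms of $\theta$ are conserved.

\begin{lemma}\label{Llin}
Let $u$ be the velocity of a solution. Let $f,g\in L^\infty([0,T];L^q)$, for all $2\le q<\infty$, satisfy
\begin{equation}\label{lin}
\pa_tf+u\cdot\nabla f-\pa_1^2f=\pa_1g,\qquad f|_{t=0}=f_0 .
\end{equation}
Then $\frac d{dt}\|f\|_{L^2}^2+\|\pa_1f\|_{L^2}^2\le\|g\|_{L^2}^2$ and $\|f(t)\|_{L^q}^2\le\|f_0\|_{L^q}^2+q\int_0^t\|g\|_{L^q}^2$.
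\end{lemma}
\begin{proof}
As in \cite{DP}, multiply by $|f|^{q-2}f$ and use Young's inequality:
\begin{equation}\label{Lq}
\frac1q\frac d{dt}\int|f|^q+\frac{q-1}2\int|f|^{q-2}|\pa_1f|^2\le\frac{q-1}2\int|f|^{q-2}|g|^2 .
\end{equation}
H\"older's inequality finishes the proof.
\end{proof}

Thus $\|\omega\|_{L^q}\le C\sqrt q$ on $[0,T]$. The other entries of $\nabla u$ are much better.

\begin{lemma}\label{Lhol}
Let $F\triangleq\mathbb P(\theta e_2-u\cdot\nabla u)$ and $N_q\triangleq\sup_{[0,T]}(\|u\|_{W^{1,q}}+\|F\|_{L^q})$. For $t\le T$, and with $C$ independent of the solution,
\[\|\pa_1u(t)\|_{C^\alpha}\le CN_q\,t^{-1/2}\qquad\text{if }0<\alpha<\tfrac12-\tfrac2q .\]
If $u_0=0$, the factor $t^{-1/2}$ can be omitted, and $\|b(t)\|_{C^\beta}\le CN_q$ for $0<\beta<1-\frac2q$.
\end{lemma}

Morrey's inequality gives $|\delta_hu|\le C|h|(\|\pa_1u\|_{L^\infty}+|h|^{-2/q}\|\omega\|_{L^q})$, uniformly in $q\ge3$. Apply it to vertical increments with $q=n+2$. With $V(t)\triangleq Ct^{-1/2}$ we obtain $\|\pa_1u\|_{C^{1/4}}\le V$ and, for all $n\ge1$,
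\begin{equation}\label{mod}
|\delta_hu^1|\le V\big(|h_1|+\sqrt n\,(|h_2|+4^{-n})\big),\qquad|\delta_hu^2|\le V|h| .
\end{equation}
By Osgood's lemma, $u$ has a unique flow of measure preserving homeomorphisms, and $\theta$ is constant along it.

The next lemma follows the uniqueness argument of \cite{LLT}.

\begin{lemma}\label{Lstab}
Let $(u,\theta)$ be a solution, and let $(\bar u,\bar\theta)$ be a solution with an additional force $r\in L^\infty([0,T];L^2)$ in the first equation. Put $w=u-\bar u$, $\Delta\xi=\theta-\bar\theta$ and $\mathcal E=\|w\|_{L^2}^2+\|\nabla\xi\|_{L^2}^2$. If $\mathcal E(0)<\infty$, then, with an absolute constant $C$,
\begin{equation}\label{stab}
\mathcal E'+\|\nabla w^2\|_{L^2}^2\le C(1+\|\theta_0\|_{L^\infty})\mathcal E+C\int|\nabla\bar u|\big(|w|^2+|\nabla\xi|^2\big)+\|r\|_{L^2}^2 .
\end{equation}
Solutions with data in $\Y$ are unique. If a bounded sequence in $\Y$ converges weakly in $L^2$, the vorticities converge in distributions to the vorticity of the solution with the limit datum.
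\end{lemma}

Finally, we recall that
\begin{equation}\label{dual}
\int_0^T\|f\|_{L^\infty}dt=\sup\Big\{\iint f\varphi:\ \varphi\in C_c^\infty((0,T)\times\R^2),\ \sup_t\|\varphi(t)\|_{L^1}\le1\Big\}.
\end{equation}
In particular the left side is lower semicontinuous under weak convergence.

\section{The Lipschitz Norm of the Velocity}

We first estimate the increments of the vorticity and deduce Theorem \ref{T1}. The last subsection constructs the counterexample.

\subsection{A priori estimates for the increments of $\omega$}
The following lemma is a losing estimate in the spirit of \cite{BCD,DP}. We prove it by doubling the variables with a weight, a method used for transport equations by Bresch and Jabin \cite{BJ}. This keeps the horizontal dissipation, which provides a supremum in $x_1$.

\begin{lemma}\label{Linc}
Let $2\le p<\infty$, $0<\sigma<1$ and $(u_0,\theta_0)\in\Y$. Let $f$ be as in Lemma \ref{Llin} with $g=\theta$, and assume $f_0,\theta_0\in B^\sigma_{p,\infty}$. Set
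\[\mu_n(t)\triangleq\sup_{|h|\le2^{-n}}\|\delta_hf(t)\|_{L^p_{x_2}(L^\infty_{x_1})} .\]
Then $\|\mu_n\|_{L^p(0,T)}\le Ce^{C\sqrt n}2^{-n\sigma}$ for $n\ge1$.
\end{lemma}
\begin{proof}
Let $\mathcal D\triangleq\pa_t+u(x)\cdot\nabla_x+\delta_hu(x)\cdot\nabla_h$. Its drift is divergence free in $(x,h)$. The functions $\Phi=\delta_hf$ and $G=\delta_h\theta$ satisfy
\[\mathcal DG=0,\qquad\mathcal D\Phi-\pa_{x_1}^2\Phi=\pa_{x_1}G .\]
Take a smooth nonincreasing $k$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[R(t)=2^{-n}\exp\Big(4\sqrt n\int_t^TV\Big),\qquad\Gamma(t,h)=k(|h|/R(t)).\]
Where $k'\neq0$ we have $|h|\ge2^{-n}$, so $|\delta_hu|\le4\sqrt nV|h|$ by \eqref{mod}. Hence $\mathcal D\Gamma\le0$, and $\iint\Gamma|G|^pdx\,dh$ is nonincreasing. Since $\Gamma$ does not depend on $x$, the computation \eqref{Lq} gives
\[\frac d{dt}\iint\Gamma|\Phi|^p+\iint\Gamma|\Phi|^{p-2}|\pa_{x_1}\Phi|^2\le C\iint\Gamma\big(|\Phi|^p+|G|^p\big).\]
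Also $\sup_{x_1}|\Phi|^p\le p\int(|\Phi|^p+|\Phi|^{p-2}|\pa_{x_1}\Phi|^2)dx_1$. Gr\"onwall's lemma therefore yields
\[\int_0^T\int_{|h|\le2^{-n}}\|\delta_hf\|^p_{L^p_{x_2}(L^\infty_{x_1})}dh\,dt\le CR(0)^{2+\sigma p}.\]
This mixed norm is translation invariant, so $\|\delta_hf\|\le\|\delta_{h'}f\|+\|\delta_{h-h'}f\|$. Averaging over $|h'-h/2|\le2^{-n-1}$ shows that $\mu_n^p$ is at most $C4^n$ times the inner integral.
\end{proof}

\subsection{A priori estimates for the Lipschitz norm and the striated regularity}
\begin{proof}[Proof of Theorem \ref{T1}]
If $p<2$, then $\|\delta_h\theta_0\|_{L^2}^2\le C|h|^{\sigma p}$ because $\theta_0$ is bounded. So we may assume $p\ge2$. Let $f$ solve \eqref{lin} with $g=\theta$ and $f_0=0$. Lemma \ref{Llin}, with $q\to\infty$, gives $\|\omega-f\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$.

Let $f_n(x)$ be the mean of $f$ on $B_n=B(x,2^{-n-1})$. Then
\[|f_{n+1}(x)-f_n(x)|\le C\sup_{|h|\le2^{-n}}\frac1{|B_n|}\int_{B_n}|\delta_hf|\le C2^{n/p}\mu_n .\]
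Thus $\|f\|_{L^\infty}\le C\|f\|_{L^2}+C\sum_n2^{n/p}\mu_n$. The series converges in $L^p(0,T)$ since $\sigma>1/p$. With Lemma \ref{Lhol}, this bounds $\nabla u$ in $L^1([0,T];L^\infty)$.

For the second part, mollify the data. The bound just proved is uniform, so by Lemma \ref{Lstab} it suffices to estimate smooth solutions. The Kato--Ponce inequality \cite[Section 3.6]{Ta}, applied to $\langle D\rangle^s\pa_i$, gives
\begin{equation}\label{KP}
\|[\langle D\rangle^s,u\cdot\nabla]g\|_{L^2}\le C\big(\|u\|_{W^{1,\infty}}\|g\|_{H^s}+\|u\|_{H^{s+1}}\|g\|_{L^\infty}\big).
\end{equation}
Hence $y=1+\|\omega\|_{H^s}^2+\|\theta\|_{H^s}^2$ satisfies $y'+\|\pa_1\omega\|_{H^s}^2\le C(1+\|\nabla u\|_{L^\infty})y$, which proves the claims on $\omega$ and $\theta$.

If $X_0$ is bounded, as is the case when $s>1$, then $X$ stays bounded. Its $H^s$ bound follows from \eqref{KP} and
\[\|X\cdot\nabla u\|_{H^s}\le C\big(\|X\|_{H^s}\|\nabla u\|_{L^\infty}+\|X\|_{L^\infty}\|\omega\|_{H^s}\big).\]
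If $\frac12<s\le1$, we use instead
\[\|S_{j-1}X\cdot\Delta_j\nabla u\|_{L^2}\le C\|X\|_{L^\infty_{x_2}(L^2_{x_1})}\|\Delta_j\nabla u\|_{L^2_{x_2}(L^\infty_{x_1})}.\]
By the trace theorem and Bony's decomposition,
\[\|X\cdot\nabla u\|_{H^s}\le C\|X\|_{H^s}\big(\|\nabla u\|_{L^\infty}+\|\omega\|_{H^s}+\|\pa_1\omega\|_{H^s}\big).\]
Composition with the bi-Lipschitz flow is bounded on $H^s$ for $0\le s\le1$. Duhamel's formula and Gr\"onwall's lemma complete the proof.
\end{proof}

\subsection{The critical case}
We place the temperature in a thin horizontal layer. Let $x$ be the horizontal variable, $H(t,x)$ the rescaled vertical displacement of the layer, and $z$ the rescaled height above the graph of $H$. In the limit, the temperature $\Theta(x,z)$ is independent of time and the vorticity solves
\begin{equation}\label{model}
\pa_tW=L(LW+\Theta),\qquad W|_{t=0}=0,\qquad L\triangleq\pa_x-H_x\pa_z .
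\end{equation}
We consider weak solutions with $W\in L^\infty([0,T];L^2)$ and $LW\in L^2([0,T];L^2)$. Put
\[\langle\Theta\rangle_p^p\triangleq\iiint\frac{|\Theta(x,z)-\Theta(x,z')|^p}{|z-z'|^2}\,dz\,dz'\,dx .\]
The idea is to split $[0,T]$ into $N$ steps, and to gain an amount of order $N^{-1/2}$ at each step from a different vertical scale.

\begin{lemma}\label{Lmodel}
Let $T,M,\delta>0$ and $p>1$. There are a step function $t\mapsto H(t,\cdot)\in C^\infty(\R)$ and $\Theta\in C_c^\infty(\R^2)$, with $\int\Theta\,dz=0$ and $\|\Theta\|_{L^\infty}+\langle\Theta\rangle_p\le\delta$, such that \eqref{model} has a unique solution and $\int_0^T\|W\|_{L^\infty}dt>M$.
\end{lemma}
\begin{proof}
By linearity we may take $\delta=2$. Let $\tau=T/N$, $t_i=i\tau$ and $\phi(x)=\frac12(1+\tanh x)$. Take $\chi\in C_c^\infty(\R)$ and $g\in C_c^\infty((0,1))$ with values in $[0,1]$. For a large $\mu$, set $H=H_i\triangleq e^{-\mu(\phi+2i)}$ on $[t_i,t_{i+1})$, and
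\[\Theta(x,z)=\chi(x)\sum_{i=0}^{N-1}g\big(\phi(x)+2i+\mu^{-1}\log|z|\big).\]
Then $0\le\Theta\le1$. In the variable $\log|z|$ we find
\[\langle\Theta\rangle_p^p\le C_{N,\chi,g}\,\mu^{1-p}\int_\R\frac{|r|^p}{\sinh^2(r/2)}dr\longrightarrow0\qquad(\mu\to\infty).\]
On $[t_i,t_{i+1}]$, equation \eqref{model} is the heat equation along the curves $z+H_i(x)=\mathrm{const}$. So the solution is unique, and with $z'=z+H_i(x)-H_i(x')$,
\begin{equation}\label{duh}
W(t,x,z)=\int K_{t-t_i}(x-x')W(t_i,x',z')\,dx'+\int_0^{t-t_i}\!\!\int K_r'(x-x')\Theta(x',z')\,dx'dr .
\end{equation}
It is continuous and bounded by $C_N\|\Theta\|_{L^\infty}$.

Define $w$ by $w(0)=0$ and, for $t\in(t_i,t_{i+1}]$,
\[w(t,x)=K_{t-t_i}*w(t_i)(x)+\int_0^{t-t_i}\!\!\int_x^\infty K_r'(x-x')\chi(x')g(\phi(x')-\phi(x))\,dx'dr .\]
We claim that for such $t$, $W(t,x,z)\to w(t,x)$ as $\mu\to\infty$ whenever $z=O(e^{-(2i+2)\mu})$. Indeed $z'=O(e^{-2i\mu})$, so the claim for the previous step applies to the first integrand in \eqref{duh}. For $x'\ne x$ we also have $\mu^{-1}\log|z'|\to-2i-\min(\phi(x),\phi(x'))$, so that $\Theta(x',z')\to\chi(x')g(\phi(x')-\phi(x))$. Induction and dominated convergence prove the claim.

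Now $K_r'(x-x')>0$ for $x'>x$, and $\int_0^tK_r(0)dr=\sqrt{t/\pi}$. As $\chi\uparrow1$ and $g\uparrow\mathbf 1_{(0,1)}$, it follows that
\[w(t,x)\uparrow i\sqrt{\tau/\pi}+\sqrt{(t-t_i)/\pi}\ \ge\ t/\sqrt{\pi\tau}.\]
Choose $N$, then $\chi$ and $g$, and then $\mu$, so that $\int_0^TW(t,0,0)dt>M$ and $\langle\Theta\rangle_p<1$. Finally subtract $\Lambda^{-1}\zeta(z/\Lambda)\int\Theta\,dz$ from $\Theta$, where $\zeta\in C_c^\infty$ has integral one. As $\Lambda\to\infty$ this correction tends to zero in $L^\infty$ and for $\langle\cdot\rangle_p$, so the required inequalities are preserved.
\end{proof}

Next we show that small velocities can produce essentially any displacement $H$. Let $U=e^{t\pa_1^2}U_0$, where $U_0$ is a finite sum of fields $\nabla^\perp(g_0(x_1)f(x_2))$ with $g_0\in C_c^\infty(\R)$ and $f\in C_c^\infty(\R\setminus\{0\})$. Let
\[(\pa_t-\pa_1^2)\widetilde U=-\mathbb P(U\cdot\nabla U),\qquad\widetilde U(0)=0 .\]
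We call $v(t,x)=\widetilde U^2(t,x,0)$ \emph{attainable}. Using quadratic interactions as controls is an idea of Agrachev and Sarychev \cite{AS}, and the density of products below is a version of Calder\'on's argument \cite{Ca}.

\begin{lemma}\label{Ldense}
Every function in $C_c^\infty((0,T)\times\R)$ is a limit of attainable functions in $L^2([0,T];H^1(\R))$.
\end{lemma}
\begin{proof}
It suffices to show that the functions $v_t-v_{xx}$ are dense in $L^2((0,T)\times\R)$. Consider one term $U=(-gf',g_xf)$, with $g=K_t*g_0$ and $f$ supported in $(0,\infty)$. Near the horizontal axis $\mathbb P(U\cdot\nabla U)=\nabla P$, where $-\Delta P=\pa_i\pa_j(U^iU^j)$. Taking the Fourier transform in $x$, we get
\[\widehat{v_t-v_{xx}}(t,k)=\frac12\int_0^\infty e^{-|k|y}\Big(k^2\widehat{g^2}\,(f')^2+2ik|k|\,\widehat{gg_x}\,ff'-k^2\widehat{g_x^2}\,f^2\Big)dy .\]
Take $f(y)=\eta^{1/2}f_0((y-1)/\eta)$ with $\int(f_0')^2=2$. As $\eta\to0$, the right side tends to $k^2e^{-|k|}\widehat{g^2}$ in $L^2$. Replacing $f(y)$ by $f(-y)$ changes the sign. Contributions of terms with disjoint supports in $y$ add up, and we can use disjoint translates of $f_0$. By polarization, the closure of our set therefore contains $\pa_x^2e^{-|D|}G$ for every linear combination $G$ of products $(K_t*g_1)(K_t*g_2)$.

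The multiplier has dense range, so it remains to see that these products span a dense subspace. If $\Phi\in L^2$ is orthogonal to all of them, then
\[\int_0^T\widehat\Phi(t,k_1+k_2)e^{-(k_1^2+k_2^2)t}dt=0\qquad\text{for a.e. }(k_1,k_2).\]
For a.e. $k$, the Laplace transform of $\widehat\Phi(\cdot,k)$ thus vanishes on $(k^2/2,\infty)$. Hence $\Phi=0$.
\end{proof}

\begin{prop}\label{Pinfl}
Let $T,M,\delta>0$, $p>1$ and $k\in\mathbb N$. There are data in $C_c^\infty$ with
\[\|u_0\|_{H^k}+\|\theta_0\|_{L^1\cap L^\infty\cap W^{1/p,p}}\le\delta,\qquad\int_0^T\|\omega\|_{L^\infty}dt>M .\]
\end{prop}
\begin{proof}
Take $H$ and $\Theta$ from Lemma \ref{Lmodel}, with a small multiple of $\delta$ in place of $\delta$. Let $v$ be attainable, and put $H^v=H_0+\int_0^tv$. Consider the data
\[u_0=\sqrt\ep\,U_0,\qquad\theta_0=\Theta\big(x_1,x_2/\ep-H_0(x_1)\big).\]
The $p$-th power of the $W^{1/p,p}$ seminorm of $\theta_0$ is at most $C_p\sum_{i=1}^2\int\|\delta_{re_i}\theta_0\|_{L^p}^pr^{-2}dr$. The first term is $O(\ep)$ and the second equals $\langle\Theta\rangle_p^p$. So the data have the required size for small $\ep$.

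The pair $(\bar u,0)$ with $\bar u=\sqrt\ep\,U+\ep\widetilde U$ solves \eqref{sys} up to a force of size $O(\ep^{3/2})$ in $L^2$. Since $\int\Theta\,dz=0$, we also have $\|\theta_0\|_{\dot H^{-1}}=O(\ep^{3/2})$. By \eqref{stab},
\[\|u-\bar u\|_{L^\infty_t(L^2)}+\|u^2-\bar u^2\|_{L^2_t(H^1)}=O(\ep^{3/2}).\]
Recall that $U$ vanishes near the axis and that $H^1\subset L^\infty_{x_2}(L^2_{x_1})$. In the variables $(x,y)=(x_1,x_2/\ep)$, the drift $(u^1,u^2/\ep)$ therefore converges to $(0,v)$ strongly in $L^2_{loc}([0,T]\times\R^2)$.

Let $f$ solve \eqref{lin} with $g=\theta$ and $f_0=0$, so that $\|\omega-f\|_{L^\infty}=O(\sqrt\ep)$. In the new variables $\|\theta\|_{L^2}=\|\Theta\|_{L^2}$, and Lemma \ref{Llin} bounds $\|f\|_{L^\infty_t(L^2)}$ and $\|\pa_xf\|_{L^2_t(L^2)}$ by $\sqrt T\|\Theta\|_{L^2}$. Along a subsequence, the weak limits satisfy
\[(\pa_t+v\pa_y)\theta^\flat=0,\qquad(\pa_t+v\pa_y-\pa_x^2)f^\flat=\pa_x\theta^\flat .\]
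In the variable $z=y-H^v$ we have $\theta^\flat=\Theta$. Hence $f^\flat$ becomes a solution $W^v$ of \eqref{model}, with $H^v$ in place of $H$ and with bounds independent of $v$. By \eqref{dual},
\[\limsup_{\ep\to0}\int_0^T\|\omega\|_{L^\infty}dt\ge\int_0^T\|W^v\|_{L^\infty}dt .\]

Approximate $H-H_0$ in $L^2_t(H^1_{loc})$ by test functions, and apply Lemma \ref{Ldense} to their time derivatives. This gives attainable $v_n$ with $H^{v_n}_x\to H_x$ in $L^2_{loc}([0,T]\times\R)$. The corresponding operators satisfy $L_n\varphi\to L\varphi$ in $L^2$ for each test function $\varphi$. So a weak limit of $W^{v_n}$ solves \eqref{model}, and equals $W$ by uniqueness. By \eqref{dual} again, $\int_0^T\|W^{v_n}\|_{L^\infty}dt>M$ for some $n$. Fix this $n$, and then choose $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We superpose distant pieces, as Bourgain and Li \cite{BL} did for the Euler equations. Let $P_n$ be the datum of Proposition \ref{Pinfl} with $T=1/n$, $M=n$, $\delta=2^{-n}$, $k=n+2$ and $p=1+1/n$. By \eqref{dual}, its vorticity has pairing greater than $n$ with an admissible $\varphi_n$ supported in $0<t<1/n$.

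We choose points $y_n\in\R^2$ inductively, so that the vorticity generated by $\sum_{n\le N}P_n(\cdot-y_n)$ satisfies
\[\iint\omega(t,x)\varphi_n(t,x-y_n)\,dx\,dt>n\qquad\text{for all }n\le N .\]
This is possible by Lemma \ref{Lstab}. Indeed, as $|y_N|\to\infty$ the sum converges weakly to the previous sum, and its translate by $-y_N$ converges weakly to $P_N$.

The series converges in $\Y$ and in all the stated spaces. For $W^{1/p,p}$, note that the kernel $|h|^{-3}$ does not depend on $p$, so the seminorm of the $n$-th temperature is at most $2^{1-n}$ once $1+1/n\le p$. By Lemma \ref{Lstab}, the full sum gives $\int_0^{1/n}\|\omega\|_{L^\infty}dt\ge n$ for every $n$.
\end{proof}

\section{The Temperature Patch Problem}

At the critical regularity, $\omega$ may vary sharply across horizontal lines. The first subsection shows that a curve meets such lines rarely enough to keep a finite length. The other two show that they can still bend it.

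\subsection{A priori estimates for transported curves}
The monotonicity argument in Step 3 below is inspired by the composition theorems of Bourdaud and Meyer \cite{BM}.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: chords.} Let $Z_n(t)$ be the derivative of the piecewise affine interpolant of $\gamma_t$ on the grid $2^{-n}\mathbb Z$. For fixed $t$, $(Z_n)$ is a dyadic martingale on $[0,1]$. By \eqref{mod}, the function $\Phi=|Z_n^1|+n^{1/4}(|Z_n^2|+2^{-n})$ satisfies $|\pa_t\Phi|\le CVn^{1/4}\Phi$. Thus, for $t\le T$ and large $n$,
\begin{equation}\label{chord}
e^{-Cn^{1/4}}\le|Z_n|\le e^{Cn^{1/4}} .
\end{equation}
Let $Y_n=Z_{n+1}-Z_n$ and $\nu=\frac7{18}$. We shall prove that
\begin{equation}\label{goal}
\sup_{t\le T}\|Y_n(t)\|_{L^2}\le Ce^{-n^\nu}.
\end{equation}
This implies the theorem. Since $\nu>\frac14$, interpolation with \eqref{chord} shows that $Z_n$ converges in every $L^q$, $q<\infty$, and the limit is $\gamma_t'$. By Chebyshev's inequality, the set where $|\gamma_t'|<\frac12e^{-Cn^{1/4}}$ has measure $O(e^{-n^\nu})$. This bounds the negative moments.

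\emph{Step 2: the equation for $Y_n$.} Let $J$ be a dyadic interval of length $2^{-n}$. Write $z\pm w$ for the values of $\gamma_t$ at its ends, so that $w=2^{-n-1}Z_n$, and $z'$ for the value at its midpoint. On the two halves of $J$ we have $Y_n=\pm2^{n+1}(z'-z)$. Therefore
\[\pm\pa_tY_n=2^{n+1}\big(u(z')-u(z)\big)-2^n\big(u(z+w)+u(z-w)-2u(z)\big).\]
As $\|\pa_1u\|_{C^{1/4}}\le V$, the last bracket equals $S_Je_1+O(V|w|^{5/4})$, where
\[S_J\triangleq u^1(z+w_2e_2)+u^1(z-w_2e_2)-2u^1(z).\]
Let $S$ be the step function with values $S_J$. By \eqref{mod} and \eqref{chord},
\begin{equation}\label{Yeq}
\begin{aligned}
|\pa_tY_n^1|&\le CV\big(|Y_n^1|+\sqrt n|Y_n^2|+2^{-n/5}\big)+2^n|S|,\\
|\pa_tY_n^2|&\le CV\big(|Y_n|+2^{-n/5}\big).
\end{aligned}
\end{equation}

\emph{Step 3: the estimate of $S$.} Fix $t$ and a large $n$. Put $\ell=\lceil n^{5/9}\rceil$, $m=n-\ell$, and $Z^*=\max_{m\le k\le n}|Z_k^2-Z_m^2|$. Call $J$ \emph{good} if $|Z_m^2|\ge\max(2^{-n},4Z^*)$ on $J$, and \emph{bad} otherwise.

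On a bad interval $|Z_n^2|\le2^{-n}+5Z^*$, so $2^n|S|\le CV\sqrt n(Z^*+2^{-n})$ by \eqref{mod}. Doob's inequality and orthogonality give
\begin{equation}\label{bad}
\|2^nS\|_{L^2(\mathrm{bad})}\le CV\Big(\sqrt{n\ell}\max_{m\le k<n}\|Y_k^2\|_{L^2}+2^{-n/5}\Big).
\end{equation}

Now fix a dyadic interval $J_0$ of length $2^{-m}$ that contains good intervals, and let $r=2^{-n}|Z_m^2|$ on $J_0$. Then $4^{-n}\le r\le\frac14$. For a dyadic interval $J'$, let $I_{J'}$ be the open interval between the values of $\gamma_t^2$ at the ends of $J'$. For good $J\subset J_0$ we have $\frac34r\le|I_J|\le\frac54r$.

These intervals $I_J$ are pairwise disjoint. Indeed, along the chain of dyadic intervals from $J_0$ down to a good $J$, the increments of $\gamma_t^2$ have one sign, and each is at most $\frac56$ of the previous one in size. So for each strict ancestor $J'\subset J_0$ of $J$, the value at the midpoint of $J'$ lies in $I_{J'}$. The two halves of $J'$ then correspond to disjoint subintervals of $I_{J'}$, and disjointness follows by considering the last common ancestor of two good intervals.

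The number $S_J$ is the difference of the integrals of $(b-\omega)(z_1,\cdot)$ over the two halves of $I_J$. Averaging over pairs of points in these halves gives
\[|S_J|\le CV|w|^{5/4}+CA_J,\qquad A_J\triangleq\frac1r\int_0^{2r}\!\!\int_{I_J}\sup_{x_1}|\delta_{\eta e_2}\omega|\,dx_2\,d\eta .\]
Apply Lemma \ref{Linc} with $f=\omega$ and $\sigma=1/p$. The function $M_n=\sum_{k=1}^{2n}2^{k/p}\mu_k$ satisfies $\|M_n\|_{L^1(0,T)}\le Ce^{C\sqrt n}$, and $\|\delta_{\eta e_2}\omega\|_{L^p_{x_2}(L^\infty_{x_1})}\le Cr^{1/p}M_n$ for $0\le\eta\le2r$. By disjointness and H\"older's inequality, $\sum A_J^p\le Cr^pM_n^p$, where the sum runs over the good $J\subset J_0$. There are at most $2^\ell$ terms, so $\sum A_J^2\le C2^{\ell(1-2/p)}r^2M_n^2$. Summing over $J_0$, we obtain
\begin{equation}\label{good}
\|2^nS\|_{L^2(\mathrm{good})}\le C2^{-\ell/p}M_n\|Z_m\|_{L^2}+CV2^{-n/5}.
\end{equation}

\emph{Step 4: closing the estimate.} Let $g_n=\|Y_n^1\|_{L^2}+n^\nu\|Y_n^2\|_{L^2}$. Note that $\sqrt{n\ell}\le Cn^{2\nu}$ and $\frac59>\frac12$. Hence \eqref{Yeq}--\eqref{good} give
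\[g_n'\le C_0Vn^\nu\max_{n-\ell\le k\le n}g_k+r_n,\qquad r_n\ge0,\quad\|r_n\|_{L^1(0,T)}\le Ce^{-cn^{5/9}} .\]
Set $\kappa(t)=1+2C_0\int_t^TV$ and $G_n=e^{\kappa n^\nu}g_n$. Since $n^\nu-(n-\ell)^\nu=O(n^{-1/18})$, there is $n_0$ such that
\[G_n'\le2C_0Vn^\nu\Big(\max_{k\le n}G_k-G_n\Big)+e^{\kappa(0)n^\nu}r_n\qquad(n\ge n_0).\]
Let $B$ bound the $G_k$ with $k<n_0$ on $[0,T]$. At almost every time, the derivative of $\max(B,G_{n_0},\dots,G_N)$ is that of a term attaining the maximum. It is therefore at most $\sum_ne^{\kappa(0)n^\nu}r_n$, which is integrable. Moreover $\sup_nG_n(0)<\infty$, because $|Y_n(0)|\le C2^{-ns}$. This proves \eqref{goal}.
\end{proof}

\subsection{Inflation of the H\"older norm}
The initial interface has two parts. A long and very low plateau creates a thin horizontal shear layer. A short bump makes the interface cross this layer with slope $A$.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
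Let $T=1/\ep$, let $\rho\to0$, and set
\[\ell=\rho^{s/100},\quad A=\rho^s\ell,\quad\lambda=\rho^{17/8},\quad d=A\lambda,\quad m=d\ell,\quad E=A\rho^2 .\]
Take odd $\varphi_1,\varphi_2\in C_c^\infty((-1,1))$ with $\varphi_1(x)=x$ and $\varphi_2(x)=0$ for $|x|\le\frac12$, with $|\varphi_2|\le1$, and with $c_0\triangleq\int_0^1\varphi_2>0$. Define
\[h_0(x)=A\rho\,\varphi_1(x/\rho)+d\,\varphi_2(x/\ell),\qquad|x|\le\pi .\]
Then $\|h_0\|_{C^{1+s}}=O(\ell)$. By uniqueness, $u$ and $\theta$ are odd under $x\mapsto-x$, so $u(t,0)=0$. Below, constants are independent of $\rho$, and $P\preceq Q$ means $P\le C_\eta\rho^{-\eta}Q$ for every $\eta>0$.

\emph{Step 1: size of the solution.} Let $\bar\theta=\mathbf 1_{\{-\pi<x_2<0\}}-\frac12$ and $\vartheta=\theta-\bar\theta$. The force $\bar\theta e_2$ is a gradient, $\pa_t\vartheta=-\nabla\cdot(u\theta)$, and $|\nabla u^2|=|\pa_1u|$. Hence $y=\|u\|_{L^2}^2+\|\vartheta\|_{\dot H^{-1}}^2$ satisfies $y'+\|\nabla u^2\|_{L^2}^2\le Cy$. As $|\vartheta_0|\le1$ and $\|\vartheta_0\|_{L^1}\le CE$, the embeddings $L^q\subset H^{-1}$, $q>1$, give
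\[\|u\|_{L^\infty_t(L^2)}+\|u^2\|_{L^2_t(H^1)}\preceq E .\]
Since $\theta=\pm\frac12$, we have $\|\vartheta\|_{L^1}=-2\int\bar\theta\vartheta$. Testing the equation with mollifications of $\bar\theta$ gives
\[\|\vartheta(t)\|_{L^1}\le CE+C\int_0^t\|u^2\|_{L^\infty_{x_2}(L^1_{x_1})}\preceq E .\]
Lemma \ref{Llin} with $g=\vartheta$ now shows that $\|\omega\|_{L^q}+N_q\preceq E^{1/q}$ for $2\le q<\infty$. Use Sobolev's embedding and Lemma \ref{Lhol} with $q$ close to $2$ and to $4$. We get $\|u\|_{L^\infty}+\|b\|_{L^\infty}\preceq E^{1/2}$ and $\|a\|_{L^\infty}\preceq E^{1/4}$. Thus, for small $\rho$,
\begin{equation}\label{small}
\|u\|_{L^\infty}\le\rho,\qquad\|a\|_{L^\infty}+A^{-1}\|b\|_{L^\infty}\le\rho^{1/3}.
\end{equation}
Taking $q$ large, we see that $u$ and $b$ are bounded in $C^{1-\eta}$, and $a$ in $C^{1/2-\eta}$, for every small $\eta>0$.

\emph{Step 2: the vertical velocity is much smaller than $m$.} Each of the two parts of $\vartheta_0$ has mean zero, and they lie in balls of radius $O(\rho)$ and $O(\ell)$. Since $H^{5/4}\subset C^{1/4}$,
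\[\|\vartheta_0\|_{H^{-5/4}}\le C\big(E\rho^{1/4}+m\ell^{1/4}\big)\le Cm\ell^{1/4}.\]
Multiplication by $\bar\theta$ is bounded on $H^\alpha$ for $|\alpha|<\frac12$ \cite{St}. Since $L^{8/5}\subset H^{-1/4}$ and $\frac58=\frac12+\frac18$, Step 1 gives
\[\mathcal R\triangleq\|u\cdot\nabla u\|_{H^{-1/4}}+\|u\vartheta\|_{H^{-1/4}}\preceq E^{9/8}\le E\rho^{1/4}.\]
The quantity $\tilde y=\|u\|_{\dot H^{-1/4}}^2+\|\vartheta\|_{\dot H^{-5/4}}^2$ satisfies $\tilde y'+\|u^2\|_{\dot H^{3/4}}^2\le C\tilde y+C\mathcal R^2$. By Gr\"onwall's lemma and the trace theorem,
\begin{equation}\label{vert}
\int_0^T\|u^2\|_{L^\infty_{x_2}(L^2_{x_1})}dt\preceq m\ell^{1/4}.
\end{equation}

\emph{Step 3: the shear.} Take an even $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$ and $\int\chi=0$. Let $\chi_d=\chi(x_2/d)$ and $\Omega(t)=\int\omega(t,0,x_2)\chi_d\,dx_2$; this trace exists since $\pa_1\omega\in L^2_t(L^2)$. We claim that, uniformly for $t\le T$,
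\begin{equation}\label{shear}
\int_0^t\Omega(\tau)d\tau=c_0mt+o(m).
\end{equation}
Let $\zeta(\tau,x_1)=\int_0^{t-\tau}K_r(x_1)dr$, with the periodic heat kernel. Then $-\pa_\tau\zeta-\pa_1^2\zeta$ is the Dirac mass at $0$. The functions $\zeta$ and $\pa_1\zeta$ are bounded in $BV(\T)$, uniformly in $\tau$, and
\[\pa_1\zeta=-\tfrac12\operatorname{sgn}x_1+O\big(|x_1|(t-\tau)^{-1/2}\big).\]
Testing \eqref{vort} with $\zeta\chi_d$ gives
\[\int_0^t\Omega=-\int_0^t\!\!\int\vartheta\,\chi_d\,\pa_1\zeta+\int_0^t\!\!\int\omega\,u\cdot\nabla(\zeta\chi_d).\]
By \eqref{small}, \eqref{vert} and the bound on $\|\omega\|_{L^q}$ for large $q$, the last term is $\preceq\rho d+m\ell^{1/4}$ in size, hence $o(m)$. For $g=g(x_1)$, the temperature equation gives in the same way
\[\Big|\int(\vartheta(\tau)-\vartheta_0)g\chi_d\Big|\preceq\|g\|_{BV}\big(\rho d+m\ell^{1/4}\big),\]
first for smooth $g$ and then for $g\in BV$. So we may replace $\vartheta$ by $\vartheta_0$, at the cost of $o(m)$. The bump then contributes $O(\rho d)$. On the plateau $\int\vartheta_0\chi_d\,dx_2=d\varphi_2(x_1/\ell)$, which contributes $c_0mt+O(m\ell)$. This proves \eqref{shear}.

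\emph{Step 4: bending.} For $|\sigma|\le2$, the point $\gamma(t,\sigma)=\psi(t,(\lambda\sigma,d\sigma))$ lies on the interface. In the box $|x_1|\le3\lambda$, $|x_2|\le3d$, Step 1 gives $u^1=o(\lambda)$ and $u^2=O(\rho^{1/3}d)$. So these points stay in the box, and
\begin{equation}\label{pos}
\gamma^1=\lambda\sigma+o(\lambda),\qquad\gamma^2=d\sigma+O(\rho^{1/3}d).
\end{equation}
Let $a_0(t),b_0(t)$ be the values of $a,b$ at the origin. By the H\"older bounds of Step 1,
\begin{align*}
|u^1(t,\gamma)-u^1(t,0,d\sigma)-a_0\gamma^1|&\preceq\lambda^{3/2}+\rho^{1/3}d,\\
|u^2(t,\gamma)-b_0\gamma^1+a_0\gamma^2|&\preceq\lambda^2+d\lambda^{1/2}.
\end{align*}
Since $\lambda^{1/2}=\rho^{17/16}$ and $A\ell\ge\rho^{51/50}$, these errors are $o(m)$ and $o(Am)$ respectively.

Let $Q(t)=\int\gamma(t,\sigma)\chi'(\sigma)d\sigma$. Then $Q(0)=0$, because $\int\chi=0$. An integration by parts gives
\[\int u^1(t,0,d\sigma)\chi'(\sigma)\,d\sigma=\Omega(t)+O(d\|b\|_{L^\infty}).\]
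Therefore $\pa_tQ^1=a_0Q^1+\Omega+o(m)$ and $\pa_tQ^2=b_0Q^1-a_0Q^2+o(Am)$. With \eqref{small} and \eqref{shear}, we obtain
\begin{equation}\label{Q}
Q^1(t)=c_0mt+o(m),\qquad Q^2(t)=o(Am).
\end{equation}

Suppose that at some $t\in[\ep,T]$ the interface is the graph of $h$, with $\|h\|_{C^{1+s}}\le1/\ep$. Then $h(0)=0$. Since $\lambda^{1+s}/(Am)=\rho^{s/8}\ell^{-3}\to0$, we have $\gamma^2=h'(0)\gamma^1+o(Am)$. Taking $\sigma=1$ in \eqref{pos} gives $h'(0)=A(1+o(1))$. Hence $Q^2=A(1+o(1))Q^1+o(Am)$, which contradicts \eqref{Q} for small $\rho$.
\end{proof}

\subsection{Formation of a corner}
\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Let $D$ be a smooth bounded domain in the shape of an arch, symmetric about the vertical axis, whose two legs dip below the horizontal axis. We require that $\pa D$ meet the horizontal axis exactly in the segment $[-1,1]\times\{0\}$, along which $D$ lies on the upper side, and in the points $(\pm2,0)$, near which $\pa D$ is vertical. Let $D^*$ be the mirror image of $D$ in the horizontal axis.

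By uniqueness, $u^1$ is odd in $x_1$ and even in $x_2$, and $u^2$ is odd in $x_2$. By Lemma \ref{Lhol}, $a$ and $b$ are bounded in $C^{1/4}$. Thus $|u^2|\le C|x_2|$, the function $b$ vanishes on the axis, and $U(t,x_1)\triangleq u^1(t,x_1,0)$ is bounded, odd and Lipschitz in $x_1$. Let $\beta(t)=\psi^1(t,(1,0))>0$. The flow is a homeomorphism that preserves the upper half-plane. So $\theta\to\theta^\flat\triangleq\mathbf 1_{\{|x_1|<\beta(t)\}}$ as $x_2\downarrow0$, for a.e. $x_1$.

Let $w(t,x_1)\in L^\infty_t(L^2)\cap L^2_t(H^1)$ solve
\[\pa_tw+U\pa_1w-\pa_1^2w=\pa_1\theta^\flat,\qquad w(0)=0 .\]
It is odd in $x_1$, and on $x_1>0$ its source is minus the Dirac mass at $\beta(t)$. By the strong maximum principle, $w<0$ for $x_1>0$ and $t>0$.

In the upper half-plane, $R=\omega-w$ satisfies
\[\pa_tR+u\cdot\nabla R-\pa_1^2R=\pa_1(\theta-\theta^\flat)+(U-u^1)\pa_1w .\]
The weight $\varrho_\ep=\ep(\ep+x_2)^{-2}$ has integral one on $(0,\infty)$, and $|u\cdot\nabla\varrho_\ep|\le C\varrho_\ep$. There is no flux through the axis. The weighted energy estimate gives
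\[\int_0^T\!\!\int_{x_2>0}\varrho_\ep\big(|R|^2+|\pa_1R|^2\big)\le C\int_0^T\!\!\int_{x_2>0}\varrho_\ep\big(|\theta-\theta^\flat|^2+|U-u^1|^2|\pa_1w|^2\big).\]
The right side tends to zero with $\ep$, by dominated convergence. Hence, for every fixed $k>0$,
\begin{equation}\label{trace}
\int_0^T\frac1\ep\int_0^{k\ep}\sup_{x_1}|\omega-w|\,dx_2\,dt\longrightarrow0 .
\end{equation}

Let $P(t)=\psi(t,(2,0))$ and $(\xi_\ep,\eta_\ep)=\ep^{-1}\big(\psi(t,(2,\ep))-P(t)\big)$. As $\ep\downarrow0$,
\[\eta_\ep'=-\big(a(t,P)+o(1)\big)\eta_\ep,\qquad\xi_\ep'=\big(a(t,P)+o(1)\big)\xi_\ep+\frac1\ep\int_0^{\ep\eta_\ep}(b-\omega)(t,P^1,x_2)\,dx_2 .\]
By \eqref{trace}, $(\xi_\ep,\eta_\ep)$ converges to the solution of
\[\eta'=-a(t,P)\eta,\qquad\xi'=a(t,P)\xi-\eta\,w(t,P^1),\qquad(\xi,\eta)(0)=(0,1).\]
Since $P^1>0$, both $\eta$ and $\xi$ are positive for $t>0$. By symmetry, the two branches of $\psi(t,\pa D)$ leave $P(t)$ in the directions $(\xi,\eta)$ and $(\xi,-\eta)$. These are not collinear, so $P(t)$ is a corner.
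\end{proof}

\appendix
\section{Proofs of Lemmas \ref{Lhol} and \ref{Lstab}}

\begin{proof}[Proof of Lemma \ref{Lhol}]
We have $\pa_tu-\pa_1^2u=F$. For $j\ge0$ and $0<\tau\le t$, Duhamel's formula on $[t-\tau,t]$ gives
\[\|\Delta_j\pa_1u(t)\|_{L^q}\le C\tau^{-1/2}\|\Delta_ju(t-\tau)\|_{L^q}+C\tau^{1/2}N_q,\]
and $\|\Delta_ju\|_{L^q}\le C2^{-j}N_q$. The choice $\tau=2^{-j}t$ yields the bound $CN_qt^{-1/2}2^{-j/2}$. If $u_0=0$, the choice $\tau=\min(t,2^{-j})$ yields $CN_q2^{-j/2}$. In that case we also have
\[b(t)=\int_0^t\pa_1^2e^{\tau\pa_1^2}\Delta^{-1}\operatorname{curl}F(t-\tau)\,d\tau,\]
so that $\|\Delta_jb\|_{L^q}\le CN_q2^{-j}\int_0^t\min(\tau^{-1},4^j)d\tau\le CN_q(j+1)2^{-j}$. The low frequencies are bounded by $CN_q$. Bernstein's inequality gives the H\"older estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lstab}]
The difference of the momentum equations gives
\[\frac12\frac d{dt}\|w\|_{L^2}^2+\|\pa_1w\|_{L^2}^2\le\int|\nabla\bar u||w|^2+\|\nabla\xi\|_{L^2}\|\nabla w^2\|_{L^2}+\|r\|_{L^2}\|w\|_{L^2},\]
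and $|\pa_1w|=|\nabla w^2|$. Next, $\pa_t\Delta\xi=-\nabla\cdot(\bar u\Delta\xi+w\theta)$. So $\nabla\xi$ stays in $L^2$, and
\[\frac12\frac d{dt}\|\nabla\xi\|_{L^2}^2=\int\nabla\bar u:\nabla\xi\otimes\nabla\xi-\int\theta\,w\cdot\nabla\xi .\]
Adding these and using Young's inequality proves \eqref{stab}.

Suppose that $r=0$ and $\mathcal E(0)=0$. The functions $w$ and $\nabla\xi$ are bounded, $|\nabla\bar u|\le CV+|\bar\omega|$, and $\|\bar\omega\|_{L^q}\le C\sqrt q$. Hence $\mathcal E'\le C(1+V)\mathcal E+C\sqrt q\,\mathcal E^{1-1/q}$. This gives $\mathcal E\le(C/\sqrt q)^q$ on $[0,T]$, and $q\to\infty$ proves uniqueness.

Finally, consider a bounded sequence in $\Y$. The temperatures are bounded in $L^2\cap L^\infty$, the velocities in $L^\infty_t(W^{1,q})$, and their time derivatives in $L^\infty_t(H^{-1})$. Along a subsequence the velocities converge locally uniformly and the temperatures converge weakly. The limit is a solution with the limit datum. By uniqueness, the whole sequence converges.
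\end{proof}

\end{document}
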